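\documentclass[11pt]{llncs}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\T}{\mathcal{T}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Win}{\mathsf{Win}_1}
\newcommand{\WinTD}{\mathsf{WinTimeDiv}_1}
\newcommand{\WC}{\mathsf{WC}}
\newcommand{\TD}{\mathsf{Timediv}}
\newcommand{\BL}{\mathsf{Blameless}}
\newcommand{\Parity}{\mathsf{Parity}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{Timed Parity Games: A Short Proof of the Turn-Based Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study concurrent games on timed automata in which neither player may win
by stopping time. Chatterjee, Henzinger and Prabhu showed that such games with
parity objectives reduce to finite turn-based parity games with two additional
priorities. We give a short, self-contained proof. Our finite game has two
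vertices for each clock region, in which first the opponent and then the
controller may act or pass. A stretch of passes ending in an action reproduces
exactly one round of the timed game, so winning strategies can be copied in
both directions. The argument works for every region objective, and it needs
no fixpoint formulas, no normal forms for strategies, and no determinacy
theorem. For parity objectives it yields a game of size linear in the region
graph, and the time bounds of both the conference and the journal version of
the original result.
\end{abstract}

\section{Introduction}

Games on timed automata~\cite{AD94,MPS95} model the interaction of a real-time
controller (player~1) with its environment (player~2). In the model of
de~Alfaro et al.~\cite{AFHMS03}, the players simultaneously name a delay and an
action, and the faster proposal is carried out. Player~1 wins if time diverges
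and her objective holds, or if time converges and she is responsible for only
finitely many rounds. Equivalently, both players must use \emph{receptive}
strategies~\cite{HP06}.

The main theorem of Chatterjee, Henzinger and Prabhu~\cite{CHP08} reduces these
games, for parity objectives, to finite turn-based parity games. In their
reduction player~1 names a future clock region and an action, and player~2
replies. Correctness is derived from a $\mu$-calculus description of the winning
set and a lemma that compares moves region by region. The journal
version~\cite{CHP11} makes the finite game linear in the number of regions. To
do so, it first proves that the strategies of both players can be restricted
without changing the winning set, and then abstracts the restricted game.

A small game should let time advance by one region at a time. One cannot,
however, simply cut a long round into short rounds. This changes who is
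responsible for which rounds, and it changes which states the objective sees.

\begin{example}
Take one location with invariant $x\le 2$ and one self-loop for each player,
both with guard $x=2$ and both resetting $x$. Give the region $x=1$ the parity
index~$2$ and all other regions the index~$1$. If player~2 always proposes his
self-loop, then time diverges and every round ends with $x=0$, so player~1
loses. If each change of region were a round of its own, then every divergent
run would visit $x=1$ infinitely often, and she would win.
\qed
\end{example}

\head{Contributions.}
We leave the rounds intact and split only the \emph{announcement} of a move.
A token walks along the time successors of the current region. In each of them
player~2 may act; if he passes, player~1 may act; if she passes too, the token
advances. Passes are invisible to the objective, and the first action ends the
round. Until that action the token follows a single path, so player~1 learns
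nothing by deciding gradually. Her choice of where to stop is precisely a timed
move, and never stopping is the move that relinquishes the round.

This observation (Lemma~\ref{lem:round}) gives the reduction for all region
objectives at once (Theorem~\ref{thm:reduction}). In particular it covers the
Muller objectives treated in~\cite{CHP08}. Let $N$ be the number of regions
after one clock is added. For a parity objective with $d$ indices we obtain a
parity game with at most $4dN$ vertices and $d+2$ priorities
(Theorem~\ref{thm:parity}), and from it the time bounds of~\cite{CHP08,CHP11}
(Theorem~\ref{thm:complexity}). Apart from elementary properties of regions,
the only results that we import are running times of solvers for finite parity
games, and these enter only the last theorem. We do not revisit the robustness
results of~\cite{CHP08}, which are reductions to the games solved here.

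\head{Related work.}
Detecting divergence with an extra clock, and remembering the largest index
between two ticks of that clock, are ideas of~\cite{AFHMS03}. We reset the clock
in the manner of~\cite{TYB05}. Proposition~\ref{prop:receptive} is due to
Henzinger and Prabhu~\cite{HP06}; we include a proof. That player~1 may as well
move first and let player~2 preempt her underlies~\cite{CHP08} and is stated
explicitly in~\cite{MRS22}. The walk along time successors is a game form of the
safe time predecessor used in controller synthesis~\cite{MPS95,CDFLL05}, and
copying strategies along matched plays is the usual simulation
argument~\cite{AHKV98}. Geeraerts et al.~\cite{GHRR25} solve timed parity games
with zones, for a modified semantics, again after normalizing strategies. What
we add is a finite game, together with a round-by-round correspondence, that
makes such normalization unnecessary.

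\section{Timed Games}

This section fixes the model of~\cite{CHP08} and collects the standard facts
that we use.

\head{Timed automaton games.}
A \emph{timed automaton game} $\T=\tup{L,C,A_1,A_2,E,\gamma}$ has finite sets
$L$ of locations and $C$ of clocks, disjoint finite action sets $A_1,A_2$, a set
$E$ of edges, and an invariant $\gamma(l)$ for each location. An edge
$\tup{l,a,\theta,l',\lambda}$ has a source, an action, a guard, a target, and a
set of clocks to be reset. Different edges with the same source have different
actions. Guards and invariants are Boolean combinations of constraints $x\le c$
and $c\le x$ with $x\in C$ and $c\in\mathbb{N}$. Player~2 has a further action
$\bot_2$, which we treat as a self-loop at every location, with guard true and
no resets.

A \emph{state} is a pair $s=\tup{l,\kappa}$, where
$\kappa:C\to\mathbb{R}_{\ge0}$ satisfies $\gamma(l)$. We write $s+t$ for the
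result of adding $t$ to every clock. A delay $\Delta\ge0$ is \emph{admissible}
at $s$ if $s+t$ is a state for all $t\in[0,\Delta]$. An action is \emph{enabled}
at $s$ if it labels an edge from $l$ whose guard holds and whose resets produce
a valuation satisfying the invariant of the target.

A \emph{move} of a player at $s$ is a pair $\tup{\Delta,a}$, where $\Delta$ is
admissible and $a$ is an action of that player enabled at $s+\Delta$. It leads
to the state obtained by taking the edge from $s+\Delta$. Player~1 also has the
moves $\tup{\Delta,\bot_1}$, for admissible $\Delta$, with which she
\emph{relinquishes} the round. (The non-relinquishing waiting move that she has
in~\cite{CHP11} is just one more self-loop in $A_1$.)

\head{Rounds and runs.}
Suppose that the players propose moves $m_1,m_2$ at $s$, with delays
$\Delta_1,\Delta_2$. The move $m_1$ is \emph{executable} if it does not
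relinquish and $\Delta_1\le\Delta_2$. The move $m_2$ is executable if $m_1$
relinquishes or $\Delta_2\le\Delta_1$. A \emph{round} is a tuple
$\tup{s,m_1,m_2,s'}$ such that some executable move leads to $s'$; thus ties are
resolved nondeterministically. The \emph{duration} of the round is the delay of
that move. The round \emph{blames} player~$i$ if $m_i$ is executable and leads
to $s'$. Every round blames at least one player.\footnote{The formulas for
duration and for blaming player~2 in~\cite{CHP08} omit the case of a
relinquished round. We follow the corrected ones in~\cite{CHP11}.}

A \emph{run} is an infinite sequence of consecutive rounds. The set $\TD$
consists of the runs whose durations have infinite sum, and $\BL_i$ of the runs
in which finitely many rounds blame player~$i$.

\head{Strategies and winning sets.}
A \emph{strategy} of player~$i$ assigns a move to each finite run prefix. A run
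is \emph{consistent} with it if all proposals of player~$i$ are the assigned
ones. The strategy is \emph{receptive} if every consistent run lies in
$\TD\cup\BL_i$. The game is \emph{well-formed} if each player has a receptive
strategy.

An \emph{objective} is a set $\Phi$ of runs. We write $s\in\Win(\Phi)$ if
player~1 has a strategy all of whose consistent runs from $s$ lie in $\Phi$. We
write $s\in\WinTD(\Phi)$ if she has a receptive strategy such that $\Phi$
contains every run from $s$ that is consistent with it and with some receptive
strategy of player~2. Let
\[
\WC(\Phi)=(\TD\cap\Phi)\cup(\BL_1\setminus\TD).
\]

\begin{proposition}[\cite{HP06}]\label{prop:receptive}
In a well-formed game, $\WinTD(\Phi)=\Win(\WC(\Phi))$.
\end{proposition}
\begin{proof}
Let $\pi_1$ witness $s\in\Win(\WC(\Phi))$. On prefixes that do not start at $s$,
replace it by a receptive strategy. The result is receptive, since
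$\WC(\Phi)\subseteq\TD\cup\BL_1$. As every round blames someone, a run
consistent with two receptive strategies diverges. Such a run from $s$ therefore
lies in $\Phi$.

Conversely, let $\pi_1$ witness $s\in\WinTD(\Phi)$, and let $r$ be a consistent
run from $s$. If $r\notin\TD$, then $r\in\BL_1$ by receptiveness. If $r\in\TD$,
let player~2 repeat his proposals in $r$ while the history is a prefix of $r$,
and start a receptive strategy afresh as soon as it is not. A run consistent
with this strategy either is $r$ or has a suffix consistent with a receptive
strategy. So the strategy is receptive, and $r\in\Phi$.
\qed
\end{proof}

\head{Clock regions.}
Let $c_x$ be the largest constant compared with the clock $x$, or $1$ if there
is none. Call $x$ \emph{live} if its value is at most $c_x$. Two states are in
the same \emph{region}~\cite{AD94} if they have the same location and the same
live clocks, and agree on the integer parts of the live clocks, on which of them
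are integers, and on the order of their fractional parts. The set $S_{\Reg}$ of
regions is finite. Guards and invariants are constant on a region, and a reset
maps a region into a region.

A \emph{region objective} depends only on the sequence of regions of the states
of a run, and we identify it with a set of region sequences. For
$\Omega:S_{\Reg}\to\{0,\dots,d-1\}$, the region objective $\Parity(\Omega)$
requires that the largest index occurring infinitely often be even.

\head{Detecting time divergence.}
Add a clock $z$ with $c_z=1$ and an arbitrary initial value. A round of duration
$\Delta$ \emph{ticks} if $z+\Delta\ge1$, and in that case $z$ is reset at the end
of the round. The clock restricts no move, and its value is determined by its
initial value and the run prefix. Hence runs and strategies are unchanged.

\begin{lemma}\label{lem:tick}
A run lies in $\TD$ iff infinitely many of its rounds tick.
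\end{lemma}
\begin{proof}
At least one time unit separates the ends of two ticking rounds. If from some
point on no round ticks, then $z$ is never reset again and stays below~$1$.
\qed
\end{proof}

States and regions that include $z$ are called \emph{enlarged}. We write
$\Reg(s)$ for the region of an enlarged state $s$, and $N$ for the number of
enlarged regions. If an action $a$ is enabled in an enlarged region $R$, then
$R[a]$ denotes the region reached by taking its edge and, if $z\ge1$ in $R$,
also resetting $z$.

\head{Time successors.}
Let $s$ lie in an enlarged region $R$. If some admissible delay takes $s$ out of
$R$, let $R^+$ be the first region entered. Otherwise let $R^+=R$. This does not
depend on $s$. Indeed, if no clock is live, then $R$ is never left. If some live
clocks are integers, then $R$ is left at once, as they cease to be integers.
Otherwise $R$ is left when the live clocks of greatest fractional part become
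integers. In each case $R$ determines the new region, and hence whether it
satisfies the invariant.

Put $R_0=R$ and $R_{j+1}=R_j^+$. Each clock causes only finitely many of the
changes just described, and none is undone by waiting. So the sequence is
eventually constant, and $s+t$ goes through its distinct terms in order. Thus,
for every $s\in R$,
\begin{align}
\{\Reg(s+t)\mid t\text{ admissible}\}&=\{R_0,R_1,R_2,\dots\},\label{eq:all}\\
\{\Reg(s+t)\mid 0\le t\le\Delta\}&=\{R_0,\dots,R_k\}
\quad\text{if $\Delta$ is admissible and $s+\Delta\in R_k$.}\label{eq:upto}
\end{align}

\section{Exact Winning by Acting and Passing}

We now define the finite game, compare it with a single timed round, and deduce
the reduction. The parity condition and the running time are treated afterwards
and involve no further reasoning about time.

\head{The finite game.}
The turn-based game $\T^f$ has vertices $\tup{R,1}$ and $\tup{R,2}$ for each
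enlarged region $R$, and $\tup{R,i}$ belongs to player~$i$. There are two kinds
of edges.
\begin{itemize}
\item \emph{Passes}: $\tup{R,2}\to\tup{R,1}$ and $\tup{R,1}\to\tup{R^+,2}$.
\item \emph{Jumps}: $\tup{R,i}\xrightarrow{a}\tup{R[a],2}$, for each action $a$
of player~$i$ enabled in $R$. These include $\bot_2$ but not $\bot_1$. The jump
is a \emph{tick} if $z\ge1$ in $R$.
\end{itemize}
A \emph{play} is an infinite path, viewed as a sequence of edges. Its
\emph{trace} lists the initial region and the target regions of its jumps, with
$z$ forgotten. For a region objective $\Phi$, let $\Phi^f$ be the set of plays
that have
\begin{itemize}
\item infinitely many ticks and a trace in $\Phi$, or
\item finitely many ticks and finitely many jumps of player~1.
\end{itemize}
Player~1 \emph{wins} $\Phi^f$ from a vertex if she has a strategy, possibly
depending on the history, all of whose plays from that vertex lie in $\Phi^f$.

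\head{Segments and plans.}
From $\tup{R,2}$ the passes form the single path
\[
\tup{R_0,2}\to\tup{R_0,1}\to\tup{R_1,2}\to\tup{R_1,1}\to\cdots.
\]
For an action $a$ of player~$i$ enabled in $R_j$, the \emph{segment} $(j,a)$
follows this path up to the position $\tup{R_j,i}$ and then jumps with $a$. We
call it a segment of player~$i$. The behavior of player~1 up to the next jump is
described by a \emph{plan}, which is either one of her segments $(k,a)$, or
$\infty$ if she always passes. A plan \emph{allows} the segments that can result
when she follows it:
\begin{itemize}
\item $(k,a)$ allows itself and all segments $(j,b)$ of player~2 with $j\le k$;
\item $\infty$ allows all segments of player~2.
\end{itemize}
At a state $s\in R$, a non-relinquishing move $\tup{\Delta,a}$ \emph{realizes}
$(j,a)$ if $s+\Delta\in R_j$. A relinquishing move realizes $\infty$. A round
$\tup{s,m_1,m_2,s'}$ \emph{matches} a segment if the segment is realized by an
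executable move that leads to $s'$. In that case, by the definitions:
\begin{quote}
$(*)$\quad The segment ends in $\tup{\Reg(s'),2}$. Its jump is a tick iff the
round ticks. If it is a segment of player~1, then the round blames her.
\end{quote}

\begin{lemma}\label{lem:round}
Let $s$ be an enlarged state with region $R$. Every move of player~1 at $s$
realizes a plan from $\tup{R,2}$, and every such plan is realized by a move at
$s$. If $m_1$ realizes the plan $P$, then the following hold.
\begin{enumerate}
\item Every round from $s$ in which player~1 proposes $m_1$ matches a segment
allowed by $P$. If the round blames her, this segment can be taken to be hers.
\item Every segment allowed by $P$ is matched by a round from $s$ in which
player~1 proposes $m_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The claims about the existence of plans and moves follow from~\eqref{eq:all}.
Suppose that $P=(k,a)$ and $m_1=\tup{\Delta,a}$.

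(1) A round that blames player~1 matches $(k,a)$. In any other round the next
state results from a move $\tup{\Delta',b}$ of player~2 with $\Delta'\le\Delta$.
By~\eqref{eq:upto} we have $s+\Delta'\in R_j$ for some $j\le k$, so the round
matches $(j,b)$.

(2) To match $(k,a)$, let player~2 propose $\tup{\Delta,\bot_2}$ and execute
$m_1$. To match a segment $(j,b)$ of player~2 with $j\le k$,
use~\eqref{eq:upto} to choose $\Delta'\le\Delta$ with $s+\Delta'\in R_j$. Let him
propose $\tup{\Delta',b}$ and execute this move.

If $P=\infty$, then every move of player~2 is executable and player~1 is not
blamed. Both statements then follow from~\eqref{eq:all}.
\qed
\end{proof}

\begin{theorem}\label{thm:reduction}
Let $\T$ be a timed automaton game, $\Phi$ a region objective, and $s$ an
enlarged state. Then $s\in\Win(\WC(\Phi))$ iff player~1 wins $\Phi^f$ in $\T^f$
from $\tup{\Reg(s),2}$. If $\T$ is well-formed, both are equivalent to
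$s\in\WinTD(\Phi)$.
\end{theorem}
\begin{proof}
In each direction player~1 builds a run and a play side by side, so that the
$n$-th round matches the $n$-th segment. If both become infinite, then by $(*)$
the trace of the play is the region sequence of the run. By $(*)$ and
Lemma~\ref{lem:tick}, the play has infinitely many ticks iff the run diverges.

($\Leftarrow$) Let $\sigma$ win $\Phi^f$. In the timed game, player~1 keeps a
finite play $h$ that is consistent with $\sigma$ and matched by the rounds so
far. Her responses under $\sigma$ when player~2 keeps passing after $h$ define a
plan $P$, and every segment allowed by $P$ extends $h$ consistently with
$\sigma$. She proposes a move that realizes $P$. After the round she appends to
$h$ the segment given by Lemma~\ref{lem:round}(1), choosing her own segment if
she is blamed. Every resulting run is matched with a play in $\Phi^f$, and the
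rounds that blame her correspond exactly to her jumps. Hence the run lies in
$\WC(\Phi)$.

($\Rightarrow$) Let $\pi_1$ witness $s\in\Win(\WC(\Phi))$. In $\T^f$, player~1
keeps a run prefix from $s$ that is consistent with $\pi_1$ and matches the
segments completed so far. She follows a plan realized by the move $m_1$ that
$\pi_1$ assigns to this prefix. When a jump completes a segment, she appends to
the prefix the round given by Lemma~\ref{lem:round}(2). If the resulting play
has finitely many jumps, it lies in $\Phi^f$. Otherwise it is matched with a run
in $\WC(\Phi)$, and by $(*)$ each of her jumps corresponds to a round that
blames her. Hence the play again lies in $\Phi^f$.

The last assertion is Proposition~\ref{prop:receptive}.
\qed
\end{proof}

The proof uses only plans and the segments that they allow. It therefore applies
equally to the larger game in which player~1 announces her plan in one step and
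player~2 selects an allowed segment. Up to the convention for resetting $z$,
that is the game of~\cite{CHP08}.

\head{Parity objectives.}
Let $|A_i|^*=\min\{|A_i|,\,|L|\cdot2^{|C|}\}$. The target of a jump from a given
vertex is determined by a location and a reset set. After merging parallel
jumps, there are thus at most $|A_1|^*$ jumps from $\tup{R,1}$ and at most
$|A_2|^*+1$ from $\tup{R,2}$.

\begin{theorem}\label{thm:parity}
Let $\T$ be a timed automaton game and $\Omega:S_{\Reg}\to\{0,\dots,d-1\}$.
There is a turn-based parity game with at most $4dN$ vertices, at most
$dN(|A_1|^*+|A_2|^*+5)$ edges, and $d+2$ priorities, such that an enlarged state
$s$ lies in $\Win(\WC(\Parity(\Omega)))$ iff player~1 wins from the vertex
$\tup{\Reg(s),2,0}$.
\end{theorem}
\begin{proof}
Equip $\T^f$ with a memory $p\in\{0,\dots,d-1\}$. The vertices $\tup{R,i,p}$
have priority~$0$, and passes preserve $p$. The jumps from $\tup{R,i,p}$, if
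there are any, are routed through one new vertex of player~$i$.
\begin{itemize}
\item If $z\ge1$ in $R$, the new vertex has priority $p+2$, and a jump to $R'$
sets the memory to $\Omega(R')$.
\item Otherwise the new vertex has priority $1$ if $i=1$ and $0$ if $i=2$, and a
jump to $R'$ sets the memory to $\max\{p,\Omega(R')\}$.
\end{itemize}
Each pair $R,p$ contributes at most four vertices, two passes, two edges into
new vertices, and $|A_1|^*+|A_2|^*+1$ jumps. The memory is a function of the
history, so plays and strategies correspond to those of $\T^f$.

If a play has infinitely many ticks, they cut its trace into finite blocks.
Every tick after the first has priority $2$ plus the largest index in the block
that it closes. So the largest recurring priority is $2$ plus the largest
recurring index of the trace. If the play has finitely many ticks, the largest
recurring priority is $1$ if player~1 jumps infinitely often, and $0$ otherwise.
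In both cases it is even iff the play lies in $\Parity(\Omega)^f$. Now apply
Theorem~\ref{thm:reduction}.
\qed
\end{proof}

\head{Complexity of the reduction.}
Let $|\T_{\mathsf{Constr}}|$ be the total length of the guards and invariants.
As in~\cite{CHP08}, a region counts as an object of unit size. A parity game
with $n$ vertices, $m$ edges and $k\ge3$ priorities can be solved in time
$O(m\cdot n^{k/3+1/2})$ by~\cite{Sch07}, and in time $n^{O(\log k)}$
by~\cite{CJKLS17}. The second bound serves only to remove the factor $d$ that
the memory contributes.

\begin{theorem}\label{thm:complexity}
Let $\T$ be a well-formed timed automaton game and
$\Omega:S_{\Reg}\to\{0,\dots,d-1\}$. Then $\WinTD(\Parity(\Omega))$ is a union
of regions and can be computed in time
\[
O\Big(N\cdot|\T_{\mathsf{Constr}}|+(|A_1|^*+|A_2|^*+1)\cdot
N^{\frac{d+2}{3}+\frac32}\Big).
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:receptive} and Theorem~\ref{thm:parity}, it suffices to
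solve the parity game and read off the winning vertices $\tup{R,2,0}$ with $z=0$
in $R$. Evaluating all constraints on all regions, and computing $R^+$ and
$R[a]$, takes time $O(N\cdot|\T_{\mathsf{Constr}}|)$. After renumbering the
indices in use, preserving order and parity, we may assume $d\le N+1$. The
parity game is then built in time linear in its size, which is within the bound.

Since $z$ alone distinguishes four regions, $N\ge4$, and so
$n\le4N(N+1)\le N^4$. The algorithm of~\cite{CJKLS17} therefore takes time
$N^{O(\log(d+2))}$. This is $O(N^{d/3})$ once $d$ exceeds an absolute constant
$d_0$. For $d\le d_0$ we have $n=O(N)$ and $m=O(N(|A_1|^*+|A_2|^*+1))$, and the
algorithm of~\cite{Sch07} with $k=d+2$ gives the stated bound.
\qed
\end{proof}

Finally, we compare parameters. With $M$ the largest constant of $\T$, and all
factors taken to be at least~$1$, the bound in~\cite{CHP08} is
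\[
O\Big(|\widehat S_{\Reg}|\cdot|\T_{\mathsf{Constr}}|+M|C|\,|A_2|^*\cdot
\big(2|\widehat S_{\Reg}|\,M|C|\,|A_1|^*\big)^{\frac{d+2}{3}+\frac32}\Big).
\]
Here $\widehat S_{\Reg}$ consists of the regions with $z<1$, each paired with two
Boolean flags. Our regions with $z=1$, and those with $z>1$, are each as
numerous as those with $z=0$. Hence $N\le|\widehat S_{\Reg}|$, and
Theorem~\ref{thm:complexity} implies this bound.

The game of~\cite{CHP11} has $8|S^*_{\Reg}|$ vertices, where
$|S^*_{\Reg}|=32\,|C|\,d\,|S_{\Reg}|$ includes the factor $d$ for the memory.
Over a given region of $\T$, the clock $z$ is $0$, is $1$, exceeds $1$, or takes
one of at most $2|C|+1$ positions among the fractional parts. Hence
$N\le(2|C|+4)|S_{\Reg}|$ and $dN\le|S^*_{\Reg}|$. The game of
Theorem~\ref{thm:parity} therefore meets the linear size bound of~\cite{CHP11}
and is solved within the time bound given there.

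\end{document}
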